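\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\title[Sharp rates for second order spectra]{Sharp convergence rates for second order spectra of discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a discrete Schr\"odinger operator on $\ell^2(\Z^+)$ with real potential $v$, and let $\Spec_2(H;k)$ be its second order spectrum relative to the first $k$ coordinate vectors. Boulton proved that if $|v(n)|\le a/n^{r+1}$ with $r>0$, then this set lies within $O(k^{-2r/(2r+35)})$ of $\Spec H$. We find the optimal rate, with the optimal constant, for all $r>-1$ and in the Hausdorff distance. If $r\ge1$, the distance is $(\log 4k+o(1))/k$ for every such potential. If $-1<r<1$, the largest possible order is $k^{-(r+1)/2}$. Both statements follow from a theorem on arbitrary regularly varying majorants of $v$. We also give an explicit enclosure which requires no decay.
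\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $v:\Z^+\to\R$ be bounded, and consider on $\ell^2(\Z^+)$ the self-adjoint operator
\[
 Hu(n):=u(n+1)+u(n-1)+v(n)u(n),\qquad u(0)=0 .
\]
Write $P_k$ for the orthogonal projection onto the span $\mathcal L_k$ of the coordinate vectors $\delta_1,\dots,\delta_k$. The second order spectrum, a notion due to Davies \cite{D}, is
\[
 \Spec_2(H;k):=\{z\in\C:\ P_k(H-z)^2|\mathcal L_k\text{ is not invertible}\}.
\]
Shargorodsky \cite{S1} and Levitin and Shargorodsky \cite{LS} showed that such sets are free from spectral pollution:
\begin{equation}\label{enc}
 \dist(\Re z,\Spec H)\le|\Im z|,\qquad z\in\Spec_2(H;k).
\end{equation}
(Take the real part of $\langle (H-z)^2\psi,\psi\rangle=0$ for a null vector $\psi$.) We measure the quality of the approximation by
\[
 e_k:=\max_{z\in\Spec_2(H;k)}\dist(z,\Spec H)
\]
and by the Hausdorff distance $d_k\ge e_k$ between $\Spec_2(H;k)$ and $\Spec H$.

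In \cite{B1} Boulton considered potentials such that
\begin{equation}\label{pow}
 |v(n)|\le a/n^{r+1},\qquad n=1,2,\dots
\end{equation}
He proved by Toeplitz operator methods that $e_k=O(k^{-2r/(2r+35)})$ when $r>0$. His computations for rank one potentials led him to suggest that the true order might be $\log^\alpha(k)/k$ for some $\alpha>0$. Later work showed that second order spectra approximate isolated eigenvalues, and found the rates at which they do so \cite{B2,BS,St}. For general self-adjoint operators they may miss most of the essential spectrum \cite{S2}. We know of no later improvement of the bound in \cite{B1}.

Our main results are theorem~\ref{main} and corollary~\ref{cor} of section~\ref{s4}. Under \eqref{pow} they give
\begin{align*}
 &d_k=\frac{\log 4k+o(1)}{k}&&\text{if } r\ge1,\\
 &d_k\le\bigl(\sqrt{2\kappa a}+o(1)\bigr)\,k^{-(r+1)/2}&&\text{if } -1<r<1 .
\end{align*}
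Here $\kappa\in[2/\pi,1]$ is the absolute constant defined in \eqref{kappa}, and it cannot be lowered, even for $e_k$. In particular Boulton's suggestion is correct for rapidly decaying potentials, with $\alpha=1$.

The two rates are explained by the following enclosure, which involves only the increments of $v$ near the site $k$.

\begin{proposition}\label{univ}
Let $2\le\ell\le k$ and $\Delta:=\max_{k-\ell<n\le k}|v(n+1)-v(n)|$. Then
\[
 |\Im z|<\max\Bigl\{15\sqrt\Delta,\ \frac{24\log\ell}{\ell}\Bigr\}
 \qquad\text{for all }z\in\Spec_2(H;k).
\]
\end{proposition}

Together with \eqref{enc}, this shows that $e_k\to0$ whenever $v(n+1)-v(n)\to0$.

We identify $\Spec_2(H;k)$ with the zero set of a Christoffel--Darboux kernel on the diagonal, that is, of the Wronskian of two consecutive orthogonal polynomials. For Hermite polynomials, Felder, Hemery and Veselov \cite{FHV} found the asymptotic curve of these zeros by balancing two competing terms. Step~6 of section~\ref{s4} uses the same balance. The Weyl function identities and Jost asymptotics that we employ are classical, and our extremal potentials are resonant oscillations in the spirit of Wigner and von Neumann.

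Section~\ref{s2} contains the basic estimate and the proof of proposition~\ref{univ}. Section~\ref{s3} gives two asymptotic formulae. The main results are stated and proved in section~\ref{s4}, and section~\ref{s5} discusses examples.

\section{The Weyl function of a finite section}\label{s2}

Throughout, $N:=k+1$, $v_n:=v(n)$ and $z=x+iy$. Define polynomials $u_n(z)$ by
\[
 u_0=0,\qquad u_1=1,\qquad u_{n+1}+u_{n-1}+v_nu_n=zu_n .
\]
Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $H_k:=P_kH|\mathcal L_k$. Let $p_j>0$ be the square of the last entry of the $j$th normalized eigenvector, so that $\sum p_j=1$. We have $\det(z-H_k)=u_N$ and $(H_k-z)^{-1}\delta_k=-(u_1,\dots,u_k)/u_N$. Therefore
\begin{gather}
 F(z):=\frac{u_{N+1}}{u_N}=z-v_N+\sum_j\frac{p_j}{\lambda_j-z},\notag\\
 S(z):=F'(z)=1+\sum_j\frac{p_j}{(\lambda_j-z)^2}=\frac1{u_N^2}\sum_{n=1}^Nu_n^2,\label{S}\\
 \frac{\Im F(z)}{y}=1+\sum_j\frac{p_j}{|\lambda_j-z|^2}=\frac1{|u_N|^2}\sum_{n=1}^N|u_n|^2.\label{ImF}
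\end{gather}
Since $P_k(H-z)^2|\mathcal L_k=(H_k-z)^2+|\delta_k\rangle\langle\delta_k|$, it follows that
\[
 \det P_k(H-z)^2|\mathcal L_k=u_N^2S=\sum_{n=1}^Nu_n^2 .
\]
This polynomial is monic of degree $2k$ and positive on $\R$. Hence $\Spec_2(H;k)$ is the zero set of $S$, and it consists of $k$ conjugate pairs, counted with multiplicity. By \eqref{S} these points satisfy $|y|\le1$. We work in the upper half-plane.

For $\Im w>0$, let $b(w)=e^{s+i\theta}$ be the root of $b+1/b=w$ with $s>0$ and $0<\theta<\pi$. Put $\zeta:=1/b$ and $\sigma(w):=1-|\zeta|^2$. Then
\[
 w=2\cosh s\cos\theta+2i\sinh s\sin\theta,\qquad
 \sigma=\frac{\Im w}{\Im b},\qquad b'=\frac1{1-\zeta^2}.
\]
Thus $1/2\le|b'|\le1/\sigma$. Also $\Im w\le\sigma/\sqrt{1-\sigma}$, so $\sigma\ge\frac12\Im w$ when $\Im w\le1$. The function $s$ is positive and harmonic, $\sigma=1-e^{-2s}$, and $\Re b'>0$. Hence the Harnack and Schwarz--Pick inequalities give
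\begin{equation}\label{har}
 |\nabla\log\sigma|\le1/\Im w,\qquad \bigl|\nabla\log|b'|\bigr|\le1/\Im w .
\end{equation}

\begin{lemma}\label{stab}
Let $\ell$ and $\Delta$ be as in proposition~\ref{univ}, and let $0<y\le1$. Put
\[
 \sigma_*:=\min_{N-\ell\le n\le N}\sigma(z-v_n),\qquad\beta:=|b'(z-v_N)|.
\]
If $100\Delta\le y\sigma_*$ and $100e^{-\sigma_*\ell/4}\le y^{3/2}$, then
\[
 |F(z)-b(z-v_N)|\le y\beta/4,\qquad|S(z)-b'(z-v_N)|\le\beta/2 .
\]
In particular $z\notin\Spec_2(H;k)$.
\end{lemma}

\begin{proof}
Let $|w-z|\le y/2$ and $M:=N-\ell$. Write $u_n=u_n(w)$, $b_n=1/\zeta_n=b(w-v_n)$ and $R_n=u_{n+1}-b_nu_n$. The recurrence gives
\[
 R_n=\zeta_nu_n-u_{n-1}=\zeta_n\bigl(R_{n-1}+(b_{n-1}-b_n)u_{n-1}\bigr).
\]
With $\pi_n:=\zeta_n\cdots\zeta_N$, we get
\[
 R_N=\pi_{M+1}(\zeta_Mu_M-u_{M-1})+\sum_{n=M+1}^N\pi_n(b_{n-1}-b_n)u_{n-1}.
\]
By Cauchy--Schwarz and \eqref{ImF}, the number $\rho:=|R_N/u_N|=|F(w)-b_N|$ satisfies $\rho^2\le\Gamma^2\Im F(w)/\Im w$, where
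\[
 \Gamma:=\sqrt2\,|\pi_{M+1}|+\Bigl(\sum_{n=M+1}^N|\pi_n|^2|b_{n-1}-b_n|^2\Bigr)^{1/2}.
\]

By \eqref{har}, $\sigma(w-v_n)\ge\sigma_*/2$ for $M\le n\le N$. Moreover, with $j=N-n+1$,
\[
 |\pi_n|^2\le e^{-\sigma_*j/2},\qquad
 |b_{n-1}-b_n|\le2\beta\Delta e^{2\Delta j/y}\le2\beta\Delta e^{\sigma_*j/8}.
\]
Using the hypotheses, $y\le2\sigma_*$ and $\beta\ge1/2$, we obtain
\[
 \Gamma\le\sqrt2\,e^{-\sigma_*\ell/4}+4\beta\Delta/\sqrt{\sigma_*}\le0.08\,y\beta\sqrt{\sigma_*}.
\]
Now $\Im F(w)\le\Im b_N+\rho$, so $\rho^2\le\Gamma^2(2/\sigma_*+2\rho/y)$. As $\beta\sigma_*\le1$, this yields
\[
 \rho\le\Gamma\sqrt{2/\sigma_*}+2\Gamma^2/y\le y\beta/4 .
\]
Cauchy's estimate on the circle $|w-z|=y/2$ gives the bound for $S=F'$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{univ}]
Suppose that $\max\{15\sqrt\Delta,24\ell^{-1}\log\ell\}\le y\le1$. Then $\ell>100$ and $\sigma_*\ge y/2$. Hence $y\sigma_*\ge100\Delta$ and $e^{-\sigma_*\ell/4}\le\ell^{-3}\le y^{3/2}/100$, and lemma~\ref{stab} applies.
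\end{proof}

\section{Asymptotics of the Weyl function near the real axis}\label{s3}

In this section $k\to\infty$ along some sequence of integers, $z$ may depend on $k$, and $b=1/\zeta=e^{s+i\theta}$ is evaluated at $z$. To first order, the potential enters $S$ through
\[
 \Lambda(\zeta):=\sum_{1\le j\le N/2}2j\,v_{N-j}\,\zeta^{2j+1}.
\]

\begin{lemma}\label{far}
Suppose that $y\to0$, $ky/\log k\to\infty$ and $\max_{N/2\le n\le N}|v_n|=O(y^2)$. Then
\[
 (1-\zeta^2)S(z)=1+\Lambda(\zeta)+O(y).
\]
\end{lemma}

\begin{proof}
Let $|w-z|\le y/2$, and for the moment let $\zeta=\zeta(w)$. Then $|\zeta|^2\le e^{-y/4}$, so $|\zeta|^N$ decays faster than any power of $k$. Put $\phi(n):=\zeta^{N-n}$ for $1\le n\le k$. Then
\[
 (H_k-w)\phi=f-\delta_k,\qquad f:=v\phi-\zeta^N\delta_1,
\]
and $\|f\|^2=O(y^3)$. The matrix $G=(H_k-w)^{-1}$ is symmetric, $\|G\|\le2/y$, and $G\delta_k=Gf-\phi$. Therefore
\[
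 \delta_k^TG\delta_k=-\zeta-\phi^Tf+f^TGf=-\zeta-\sum_{1\le j\le N/2}v_{N-j}\zeta^{2j}+O(y^2).
\]
The left side equals $F(w)-w+v_N$. Differentiate at $w=z$, using Cauchy's estimate for the error and $\zeta'=-\zeta^2/(1-\zeta^2)$.
\end{proof}

When $y$ is of order $\log k/k$, the boundary condition at $n=0$ produces a further term.

\begin{lemma}\label{near}
Let $v_n=O(n^{-7/4})$. There is a continuous function $A:(0,\pi)\to\C\setminus\{0\}$ with the following property. If $\theta$ stays in a compact subset of $(0,\pi)$, $s\asymp\log N/N$ and $\max_{N/2\le n\le N}|v_n|=O(s^2)$, then
\[
 (1-\zeta^2)S(z)=1+\Lambda(\zeta)-2N(1-\zeta^2)\zeta^{2N}\,\frac{\overline{A(\theta)}}{A(\theta)}+o\bigl(1+N|\zeta|^{2N}\bigr).
\]
\end{lemma}

\begin{proof}
Variation of constants gives $(b-\zeta)u_n=A_nb^n-B_n\zeta^n$, where
\[
 A_n=1-\sum_{j<n}v_j\zeta^ju_j,\qquad B_n=1-\sum_{j<n}v_jb^ju_j .
\]
Since $|b-\zeta|$ is bounded below and $v$ is summable, Gronwall's inequality gives $|\zeta^nu_n|\le C$, uniformly for $0\le s\le1$. Thus
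\begin{equation}\label{inc}
 |A_{n+1}-A_n|\le C|v_n|,\quad|B_{n+1}-B_n|\le C|v_n||b|^{2n},\quad|B_n|\le C|b|^{2n}.
\end{equation}
In particular $A_n$ converges uniformly to a continuous function of $(s,\theta)$. Let $A=A(\theta)$ be its value at $s=0$.

For $s=0$ we have $B_n=\overline{A_n}$, so $A(\theta)=0$ would force $u_n\to0$. But all solutions at the energy $2\cos\theta$ are bounded, again by Gronwall's inequality, and the Wronskian of two independent solutions is a non-zero constant. Hence $A(\theta)\neq0$.

Now let $s\asymp\log N/N$ and $E:=|b|^{2N}$, so that $E\to\infty$. Splitting sums at $n/2$ shows that, uniformly for $N/2\le n\le N$,
\begin{equation}\label{small}
 1+\sum_{j\le n}|v_j||b|^{2j}=o(|b|^{2n}).
\end{equation}
For these $n$ we therefore have
\begin{equation}\label{un}
 B_n=o(|b|^{2n}),\qquad(b-\zeta)u_n=(A+o(1))b^n .
\end{equation}
Summation by parts, together with \eqref{inc} and \eqref{small}, gives
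\[
 \sum_{n=1}^NA_n^2b^{2n}=\frac{A^2b^{2N}}{1-\zeta^2}+o(E),\qquad
 \sum_{n=1}^NB_n^2\zeta^{2n}=o(E).
\]

For the cross term put $X_j:=A_{j+1}B_{j+1}-A_jB_j$, so that $|X_j|\le C|v_j||b|^{2j}$. For any fixed $J$,
\[
 \sum_{n=1}^NA_nB_n=NA_JB_J+O_J(1)+\sum_{J\le j<N}(N-j)X_j .
\]
As $s\to0$ we have $A_JB_J=|A_J(e^{i\theta})|^2+o(1)$, and this is uniformly close to $|A|^2$ when $J$ is large. For $j<N/2$, convexity gives $|b|^{2j}\le1+2j\sqrt E/N$. These terms of the last sum therefore contribute at most
\[
 CN\sum_{j\ge J}|v_j|+CN^{1/4}\sqrt E=CN\sum_{j\ge J}|v_j|+o(N+E).
\]
For $j\ge N/2$, \eqref{un} gives $X_j=-v_jb^{2j}\bigl(A^2/(b-\zeta)+o(1)\bigr)$. The hypothesis on $v$ implies
\[
 \sum_{N/2\le j<N}(N-j)|v_j||b|^{2j}=O(E),\qquad\Lambda(\zeta)=O(1).
\]
So these terms contribute $-A^2b^{2N}\Lambda(\zeta)/(2(1-\zeta^2))+o(E)$. Letting $J\to\infty$, we conclude that
\[
 (b-\zeta)^2\sum_{n=1}^Nu_n^2=\frac{A^2b^{2N}}{1-\zeta^2}\bigl(1+\Lambda(\zeta)\bigr)-2N|A|^2+o(N+E).
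\]
It remains to divide by $(b-\zeta)^2u_N^2=(A^2+o(1))b^{2N}$.
\end{proof}

\section{The second order spectra of $H$}\label{s4}

Define
\begin{equation}\label{kappa}
 \kappa(\tau):=\inf_{\alpha\in\R}\int_0^\infty te^{-t}\,|\sin\tau t+\alpha\cos\tau t|\,dt,
 \qquad\kappa:=\sup_{\tau\in\R}\kappa(\tau).
\end{equation}
The choice $\alpha=0$ shows that $\kappa\le1$. As $\tau\to\infty$, the integral of $te^{-t}|\sin(\tau t+\varphi)|$ tends to $2/\pi$ uniformly in $\varphi$. Hence $\kappa\ge2/\pi$.

Let $\omega:[1,\infty)\to(0,\infty)$ be non-increasing, with $\omega(t)\to0$. Assume that $\omega$ is regularly varying: for some $\gamma\ge0$ and all $c>0$, $\omega(ct)/\omega(t)\to c^{-\gamma}$ as $t\to\infty$. Taking $c=2$ and using monotonicity, one sees that $\log\omega(t)/\log t\to-\gamma$. Put
\[
 \mu_k:=\max\Bigl\{\frac{\log k}k,\ \sqrt{2\kappa\,\omega(k)}\Bigr\}.
\]

\begin{theorem}\label{main}
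\mbox{}
\begin{itemize}
\item[a)] If $|v(n)|\le\omega(n)$ for all large $n$, then
\[
 \Bigl(\frac2\pi-o(1)\Bigr)\frac{\log(1/\mu_k)}k\le e_k\le d_k\le(1+o(1))\,\mu_k .
\]
\item[b)] There is a potential with $|v(n)|\le\omega(n)$ for all $n$ and $\limsup e_k/\mu_k=1$.
\item[c)] If $v(n)=o(n^{-2}\log^2n)$, then $e_k$ and $d_k$ both equal $(\log 4k+o(1))/k$.
\end{itemize}
\end{theorem}

Taking $\omega(t)=at^{-r-1}$ we obtain:

\begin{corollary}\label{cor}
Assume \eqref{pow}. If $r\ge1$, then $e_k$ and $d_k$ both equal $(\log 4k+o(1))/k$. If $-1<r<1$, then
\[
 \limsup_{k\to\infty}k^{(r+1)/2}d_k\le\sqrt{2\kappa a},\qquad
 \liminf_{k\to\infty}\frac{k\,e_k}{\log k}\ge\frac{r+1}\pi .
\]
For some $v$ satisfying \eqref{pow} the first inequality is an equality, also with $e_k$ in place of $d_k$.
\end{corollary}

We prove theorem~\ref{main} in seven steps. Steps 1--5 give a), step~6 gives c) and step~7 gives b). Below $k$ is large and $|v(n)|\le\omega(n)$ for large $n$, so that
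\begin{equation}\label{win}
 \max_{n\ge N/2}|v_n|\le C\omega(k)\le C'\mu_k^2 .
\end{equation}
By Weyl's theorem, $\Spec H$ is the union of $[-2,2]$ and a set of eigenvalues.

\step1 a rough bound. Take $\ell=\lfloor N/2\rfloor$ in lemma~\ref{stab}. By \eqref{win} and $\mu_k\ge\log k/k$, there is $C_0\ge1$ such that the lemma applies whenever $y\le1$ and
\begin{equation}\label{crit}
 \sigma_*\ge C_0\mu_k,\qquad y\sigma_*\ge C_0\mu_k^2 .
\end{equation}
(Note that \eqref{crit} implies $y\ge k^{-2}$.) Since $\sigma_*\ge y/2$, every point of $\Spec_2(H;k)$ satisfies $y\le2C_0\mu_k$.

The function $\Im b$ is uniformly continuous on the closed upper half-plane and vanishes on $\R\setminus(-2,2)$. Choose $\eps_0\in(0,1)$ such that $\Im b(w)\le1/(4C_0)$ when $|\Re w|\ge2-2\eps_0$ and $\Im w\le\eps_0$. If $|x|\ge2-\eps_0$ and $\mu_k/2\le y\le2C_0\mu_k$, then $\sigma_*\ge4C_0y$, and \eqref{crit} holds. Hence
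\begin{equation}\label{edge}
 z\in\Spec_2(H;k),\ \ |x|\ge2-\eps_0\quad\Longrightarrow\quad|y|<\mu_k/2 .
\end{equation}
By \eqref{enc}, these points lie within $\mu_k/\sqrt2$ of $\Spec H$. All other points of $\Spec_2(H;k)$ are at distance exactly $|y|$ from $\Spec H$.

\step2 linearization. Fix $\eta>0$. We claim that
\begin{equation}\label{lin}
 (1-\zeta^2)S(z)=1+\Lambda(\zeta)+o(1)
\end{equation}
uniformly for $|x|\le2-\eps_0$, $y\asymp\mu_k$ and $y\ge(1+\eta)\log k/k$. It suffices to verify this along sequences on which $k\mu_k/\log k$ either tends to infinity or is bounded.

In the first case lemma~\ref{far} applies. In the second case $\omega(k)=O(k^{-2}\log^2k)$ along the sequence. Then $\gamma\ge2$, so $v_n=O(n^{-7/4})$ and lemma~\ref{near} applies. Since $y\le2\sinh s$, we have $N|\zeta|^{2N}\to0$, and \eqref{lin} follows.

\step3 the sharp upper bound. We show that
\begin{equation}\label{up}
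 \max\{|\Im z|:z\in\Spec_2(H;k)\}\le(1+o(1))\mu_k .
\end{equation}
Otherwise there are $\eta>0$ and a sequence of zeros of $S$ with $y\ge(1+\eta)\mu_k$. By steps 1 and 2, $\Lambda(\zeta)\to-1$, and we may assume that $\theta\to\theta_*\in(0,\pi)$. For $\alpha\in\R$ put
\[
 Q(\alpha):=4s^2\sum_{j\ge1}je^{-2js}\,\bigl|\cos(2j+1)\theta+\alpha\sin(2j+1)\theta\bigr| .
\]
Since $sN\to\infty$, the terms with $j>\eps N$ have total $o(1)$ for each $\eps>0$. Taking the real part of $(1+i\alpha)\Lambda(\zeta)$ and using regular variation, we obtain
\[
 1-o(1)\le\frac{\omega(k)}{2s^2}\bigl(Q(\alpha)+o(1)\bigr).
\]
Now $2\kappa\omega(k)\le y^2/(1+\eta)^2$ and $y\sim2s\sin\theta_*$. Hence
\begin{equation}\label{Q}
 \sin^2\theta_*\,\liminf Q(\alpha)\ge\kappa(1+\eta)^2\qquad\text{for every }\alpha\in\R .
\end{equation}
After passing to a subsequence, there are two cases.

Suppose first that $(\theta-\pi/2)/s\to\tau\in\R$. With $t=2js$, the sum $Q(\alpha)$ is a Riemann sum converging to $\int_0^\infty te^{-t}|\sin\tau t-\alpha\cos\tau t|\,dt$. Then \eqref{Q} gives $\kappa(\tau)>\kappa$, which is absurd.

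Suppose next that $|\theta-\pi/2|/s\to\infty$. The Fourier series of $|\cos|$ gives
\[
 Q(0)\le\frac2\pi+\frac4\pi\sum_{\nu\ge1}\frac{c_\nu}{4\nu^2-1},\qquad
 c_\nu:=\frac{4s^2e^{-2s}}{|1-e^{-2s+4i\nu\theta}|^2}\le1 .
\]
If $\theta_*=\pi/2$, or if $\theta_*/\pi$ is irrational, then every $c_\nu\to0$ and $\limsup Q(0)\le2/\pi$. Otherwise $2\theta_*/\pi$ is a reduced fraction with denominator $m\ge2$, and $c_\nu\to0$ unless $m$ divides $\nu$. As $4m^2l^2-1\ge m^2(4l^2-1)$ and $\sum_{l\ge1}(4l^2-1)^{-1}=1/2$, we get
\[
 \limsup Q(0)\le\frac2\pi(1+m^{-2}).
\]
On the other hand $|\theta_*-\pi/2|\ge\pi/(2m)$, so
\[
 \sin^2\theta_*\le\cos^2\frac\pi{2m}\le(1+m^{-2})^{-1}.
\]
In each situation $\sin^2\theta_*\limsup Q(0)\le2/\pi\le\kappa$, contradicting \eqref{Q}. This proves \eqref{up}. By step~1, $e_k\le(1+o(1))\mu_k$.

\step4 the interval $[-2,2]$. Put $g:=\mu_k^{5/4}$. Let $\lambda=\lambda(k)$ be real with $D:=2-|\lambda|\ge g$, and let $Y:=L\mu_kD^{1/4}$, where $L$ is a large constant. Then $Y=o(D)$, and $v_n=o(D)$ for $n\ge N/2$. Write $z=\lambda+Y\xi$ with $|\Re\xi|\le1$, and put $t:=\Im\xi$.

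For $1\le t\le2$ and $n\ge N/2$, the formula $b(w)-\zeta(w)=\sqrt{w^2-4}$ gives
\[
 \Im b(z-v_n)\asymp\sqrt D,\qquad|b'(z-v_n)|\asymp1/\sqrt D,\qquad\sigma_*\asymp Y/\sqrt D,
\]
with absolute constants. So \eqref{crit} holds if $L$ is large enough. Lemma~\ref{stab} then gives $|S(z)|\asymp1/\sqrt D$ and $\Im F(z)\asymp\sqrt D$ for $1\le t\le2$.

By \eqref{S} and \eqref{ImF}, the quantity $\Im F(x+iy)/y$ dominates $|S(x+iy)|$, decreases in $y$, and tends to $S(x)$ as $y\to0$. Also $y\Im F(x+iy)$ increases in $y$. Therefore
\begin{equation}\label{real}
 S(z)\ge c\sqrt D/Y\quad(t=0),\qquad|S(z)|\le C\sqrt D/(Yt^2)\quad(0<t\le2).
\end{equation}

We draw two consequences. First, let $z_1,\dots,z_k$ be the zeros of $S$ in the upper half-plane. For real $x$ we have $S(x)=\prod_j|x-z_j|^2/(x-\lambda_j)^2$, and integration gives
\[
 \int_\R\log S(x)\,dx=2\pi\sum_j\Im z_j\le2\pi k\,e_k .
\]
Now $S\ge1$ on $\R$, and by \eqref{real} $S\ge c/\mu_k$ on each compact subinterval of $(-2,2)$. So the integral is at least $(4-o(1))\log(1/\mu_k)$. This is the lower bound in a).

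Second, we claim that for each $\eps\in(0,1)$ and all large $k$, the function $S$ has a zero with $|\Re z-\lambda|<\eps Y$. Suppose that this fails along a sequence. Then
\[
 U(\xi):=\frac{\log|\sqrt D\,S(\lambda+Y\xi)|}{\log(D/Y)}
\]
is harmonic in the rectangle $\Omega=\{|\Re\xi|<\eps,\ 0<t<2\}$. By the estimates above,
\[
 U\to0\ \ (1\le t\le2),\qquad U\le C\log(4/t)\ \ (0<t\le2),\qquad U\ge1-o(1)\ \ (t=0).
\]
Harnack's inequality and unique continuation show that $U\to0$ locally uniformly in $\Omega$. For $|\Re\xi|\le\eps/2$ and $t\le\eps/4$, apply Harnack's inequality to the positive function $C\log(8/t)-U$ on the disc of radius $\eps/4$ centred at $\Re\xi+i(\eps/4+t/2)$. This gives $|U(\xi)|\le C't^{-1}\log(8/t)$.

Let $\chi\ge0$ be smooth, supported in $(-\eps/4,\eps/4)$ and equal to $1$ near $0$. Put $\phi(\xi):=t\chi(t)\chi(\Re\xi)$. Then $\nabla^2\phi=O(t)$, and Green's formula gives
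\[
 \iint_\Omega U\,\nabla^2\phi=-\int_\R U(\xi)\chi(\xi)\,d\xi .
\]
The finitely many logarithmic singularities of $U$ on the real axis do not affect this identity, since $\phi$ vanishes there. The left side tends to $0$ by dominated convergence, while the right side is at most $-\int\chi+o(1)$. This contradiction proves the claim.

Since $\eps$ and the sequence $\lambda(k)$ are arbitrary, and $g=o(\mu_k)$, we obtain
\begin{equation}\label{dense}
 \sup_{\lambda\in[-2-g,\,2+g]}\ \min_{z\in\Spec_2(H;k)}|\Re z-\lambda|=o(\mu_k).
\end{equation}
By \eqref{up}, every such $\lambda$ is within $(1+o(1))\mu_k$ of $\Spec_2(H;k)$.

\step5 the remaining eigenvalues. Let $\psi$ be a normalized eigenvector of $H$ or of $H_k$ whose eigenvalue has modulus at least $2+g/2$. In the second case extend it by zero. By \eqref{win},
\[
 (2+g/4)|\psi(n)|\le|\psi(n-1)|+|\psi(n+1)|,\qquad n\ge n_0:=\lceil N/2\rceil .
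\]
The maximum principle gives $|\psi(n)|\le q^{n-n_0}$ for $n\ge n_0$, where $q<1$ solves $q+1/q=2+g/4$. Since $k\sqrt g\ge k^{3/8}$, it follows that $\sum_{n\ge k}|\psi(n)|^2\le\exp(-ck^{3/8})$.

Now let $\lambda\in\Spec H$ with $|\lambda|>2+g$, and let $\psi$ be its eigenvector. Since $\|(H_k-\lambda)P_k\psi\|=|\psi(N)|$, some $\lambda_j$ lies within $g/40$ of $\lambda$. There are only $k$ numbers $\lambda_j$. We can therefore choose a circle with centre $\lambda$ and radius in $[g/20,g/10]$ which stays at distance at least $g/(50k)$ from all of them.

Consider \eqref{S} on this circle. The terms with $|\lambda_j|\ge2+g/2$ have total $o(1)$, because $p_j\le\exp(-ck^{3/8})$. Every other term has positive real part, because $|\lambda_j-\lambda|\ge g/2$. Thus $\Re S>0$ on the circle. As $S$ has a pole inside, the argument principle shows that it also has a zero inside. Hence
\begin{equation}\label{eig}
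 \dist(\lambda,\Spec_2(H;k))\le g/10=o(\mu_k).
\end{equation}
This completes the proof of a).

\step6 proof of c). We may take $\omega(t)=\log^2(t+2)/(4t^2)$, so that $\mu_k=\log k/k$ for large $k$. For $s\asymp\log N/N$ and $\theta$ in a compact subset of $(0,\pi)$, lemma~\ref{near} applies, and now $\Lambda(\zeta)=o(1)$. Also $|1-\zeta^2|=2\sin\theta+o(1)$.

At a zero of $S$ with $|x|\le2-\eps_0$ and $y\ge\mu_k/2$, we deduce that $4Ne^{-2sN}\sin\theta\to1$. Consequently
\begin{equation}\label{curve}
 y=\frac{\sin\theta\,\log(4N\sin\theta)+o(1)}N\le\frac{\log 4k+o(1)}k .
\end{equation}
With step~1, this gives the upper bound for $e_k$.

Conversely, let $\theta_0$ range over a compact subset of $(0,\pi)$. Put
\[
 b=\exp(s_0+i\theta_0+\xi/N),\qquad2Ns_0=\log(4N\sin\theta_0).
\]
Uniformly for $|\xi|\le2$, lemma~\ref{near} gives $(1-\zeta^2)S=1-ce^{-2\xi}+o(1)$, where $c=c(N,\theta_0)$ has modulus one. The function $1-ce^{-2\xi}$ has a simple zero in $i[-\pi/2,\pi/2]$. By Rouch\'e's theorem, $S$ has a zero with
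\[
 x=2\cos\theta_0+O(1/N),\qquad y=\frac{\sin\theta_0\,\log(4N\sin\theta_0)+o(1)}N .
\]
The choice $\theta_0=\pi/2$ gives the lower bound for $e_k$.

The distance from this zero to $2\cos\theta_0$ is $y+o(1/N)$. So every $\lambda$ with $|\lambda|\le2-\eps_0/2$ lies within $(\log 4k+o(1))/k$ of $\Spec_2(H;k)$. The rest of $\Spec H$ lies within $(\frac12+o(1))\mu_k$ of it, by \eqref{edge}, \eqref{dense} and \eqref{eig}. This proves c).

\step7 proof of b). If $\liminf k\mu_k/\log k=1$, then $v=0$ has the required property by c). Otherwise there is $\eta>0$ such that, for all large $k$,
\[
 \mu_k=\sqrt{2\kappa\omega(k)}\ge(1+\eta)\log k/k .
\]
Fix $\tau$ with $\kappa(\tau)>\kappa/(1+\eta)$. The number $\kappa(\tau)$ is the distance in $L^1(te^{-t}dt)$ from $\sin\tau t$ to the span of $\cos\tau t$. By the Hahn--Banach theorem, there is a measurable $h:(0,\infty)\to[-1,1]$ such that the function
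\[
 \widehat h(\xi):=\int_0^\infty t\,h(t)e^{-t\xi}\,dt,\qquad\Re\xi>0,
\]
satisfies $\widehat h(1+i\tau)=-i\kappa(\tau)$. Define $s_0>0$ by $2s_0^2=\kappa(\tau)\omega(k)$, and let $h_j$ be the mean of $h$ over $[2s_0(j-1),2s_0j]$. Suppose that $|v|\le\omega$ and that, for infinitely many $k$,
\begin{equation}\label{block}
 v_{N-j}=(-1)^j\omega(k)h_j,\qquad1\le j\le N/2 .
\end{equation}

Put $b=ie^{s_0\xi}$, so that $z=2i\sinh(s_0\xi)$ and $\zeta^{2j+1}=-i(-1)^je^{-(2j+1)s_0\xi}$. For $\xi$ in a small disc about $1+i\tau$, the conditions of step~2 hold, with a smaller $\eta$. Since $s_0\to0$ and $Ns_0\to\infty$, along our sequence we have
\[
 (1-\zeta^2)S(z)\longrightarrow1-i\,\widehat h(\xi)/\kappa(\tau)
\]
uniformly on this disc. The limit vanishes at $1+i\tau$. It is not identically zero, since it tends to $1$ as $\xi\to+\infty$. By Hurwitz's theorem, $S$ has zeros with $\xi\to1+i\tau$. For these zeros $x\to0$ and $y\sim2s_0$, whence
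\[
 \limsup e_k/\mu_k\ge\sqrt{\kappa(\tau)/\kappa}.
\]

Finally choose $\tau_1,\tau_2,\dots$ as above with $\kappa(\tau_i)\to\kappa$, and split the powers of $4$ into infinitely many infinite sets. For $k$ in the $i$th set, define $v$ on $[N/2,k]$ by \eqref{block} with $\tau=\tau_i$. These blocks are disjoint, and we put $v=0$ outside them. Since $\omega$ is non-increasing, $|v|\le\omega$. Then $\limsup e_k/\mu_k\ge1$, and equality follows from a). The proof of theorem~\ref{main} is complete. \qed

\section{Examples}\label{s5}

Theorem~\ref{main}\,c) covers the rank one potentials studied numerically in \cite[section~5]{B1}. For $v=3\delta_3$, Boulton tabulated the slope of the log-log graph of the error between $k$ and $k+100$. Below we compare four of his values with the corresponding slopes of $\log(4k)/k$.
\[
\begin{array}{c|cccc}
 k&100&500&1000&1400\\ \hline
 \text{slope in \cite{B1}}&-0.8494&-0.8719&-0.8811&-0.8853\\
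 \text{slope of }\log(4k)/k&-0.842&-0.870&-0.880&-0.885
\end{array}
\]
The curve \eqref{curve} accounts for the oval shape seen in his pictures, and for his observation that the worst point has real part close to $0$.

The potential built in step~7 is extremal only along a sparse sequence. The exponent in corollary~\ref{cor} is attained for all large $k$ by
\[
 v(n)=a(-1)^n/n^{r+1},\qquad-1<r<1 .
\]
Indeed, put $2s_0^2=ak^{-r-1}$ and $b=ie^{s_0\xi}$. Then \eqref{lin} gives $(1-\zeta^2)S=1+i(-1)^k\xi^{-2}+o(1)$, locally uniformly in $\Re\xi>0$. By Hurwitz's theorem, $\Spec_2(H;k)$ contains a point
\[
 \sqrt a\,k^{-(r+1)/2}\bigl((-1)^k+i+o(1)\bigr).
\]
In particular the square root in proposition~\ref{univ} cannot be replaced by a higher power of $\Delta$.

The slow rate is caused by oscillation rather than by size. For $v(n)=a(-1)^n/n$ we have just seen that $e_k\asymp k^{-1/2}$. For the Coulomb potential $v(n)=a/n$, proposition~\ref{univ} with $\ell=\lfloor k/2\rfloor$ and the lower bound in corollary~\ref{cor} give $e_k\asymp\log k/k$. We do not know whether the condition $v(n+1)-v(n)\to0$, which is sufficient for $e_k\to0$, is also necessary.

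\end{document}
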